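\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Tlog}{T_X^{\log}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
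\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{eg}[prop]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title{Enumeration of points on logarithmic Calabi--Yau fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the zero-dimensional Donaldson--Thomas invariants of logarithmic Calabi--Yau fourfolds with arbitrary simple normal crossing boundary.
The logarithmic Hilbert schemes of points carry canonical orientations, and the generating series of tautological Euler classes is a power of the MacMahon function.
This proves a conjecture of X.~Liu, which extends the Cao--Kool formula.
The identity already holds in the Chow groups of the symmetric powers of the fourfold, without any properness assumption.
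For every multiplicative tautological class there is a formula of the same shape, whose coefficients are universal series in Chern classes determined by $\CC^4$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{History of the problem}
Let $M(q)=\prod_{n\geq 1}(1-q^n)^{-n}$ be the MacMahon function.
Maulik, Nekrasov, Okounkov and Pandharipande \cite{MNOP} conjectured that the virtual counts of points on a projective threefold $Y$ have generating series $M(-q)^{\int_Y c_3(T_Y\otimes K_Y)}$.
Proofs were given by J.~Li \cite{Li} and by Levine and Pandharipande \cite{LP}, and in the Calabi--Yau case by Behrend and Fantechi \cite{BF}.
Maulik and Ranganathan \cite{MR} extended the theory to threefolds with a normal crossing divisor, and Guzman \cite{Guz} proved the formula they expected there.

On a Calabi--Yau fourfold $X$, the virtual class of Borisov--Joyce \cite{BJ} and Oh--Thomas \cite{OT} on the Hilbert scheme of $n$ points has dimension $n$ and depends on an orientation.
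Cao and Kool \cite{CK} predicted that the Euler classes of the tautological bundles $L^{[n]}$ again integrate to a power of the MacMahon function.
For projective $X$, Park \cite{Park1} proved this when $L$ comes from a smooth connected divisor.
Bojko \cite{Boj} derived it for all $L$ from a wall-crossing formula, since established by Bojko, Kuhn, H.~Liu and Thimm (see \cite[\S1.5]{Liu1}).
The equivariant formula for $\CC^4$ is due to Cao, Zhao and Zhou \cite{CZZ} and to Kool and Rennemo \cite{KR}.

Cao, Zhao and Zhou also introduced invariants relative to a smooth anticanonical divisor and computed them for local curves.
In 2026, X.~Liu \cite{Liu1} allowed the divisor to have simple normal crossings, conjectured a formula for all such pairs \cite[Conjecture~1.12]{Liu1}, and verified it for the local surfaces $\Tot(\omega_S(C))\times\CC$.
He then proved a $K$-theoretic refinement for $\Tot(\omega_Y(S))$, where $S$ is a smooth divisor in a threefold $Y$ \cite{Liu2}.
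All of these results with nonempty boundary concern total spaces of bundles, and the bundle structure supplies both the orientation and the degenerations used in the proofs.
They do not apply, for instance, to $\PP^4$ with a quintic.
The cobordism argument that works for threefolds is not available in general, because double point relations do not preserve the Calabi--Yau condition.

Here we prove Liu's conjecture for every pair, including the existence of the orientations.
The formula for $\CC^4$ is the only enumerative input.
We do not treat the $K$-theoretic refinement.

\subsection{Logarithmic pairs and tautological classes}
We work over $\CC$, and Chow groups have rational coefficients.

\begin{defn}
A \textit{logarithmic Calabi--Yau fourfold} is a smooth quasi-projective fourfold $X$ with a simple normal crossing divisor $D$, possibly empty, and a nowhere vanishing section $\Omega$ of $\omega_X(D)$.
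We write $\Tlog=T_X(-\log D)$.
Throughout, $\TT$ is a torus, possibly trivial, which acts on $X$ preserving $D$ and $\Omega$.
\end{defn}

The logarithmic Hilbert scheme $\Hilb^n(X|D)$ parametrizes subschemes of length $n$ on expansions of $X$ along $D$; see Section \ref{sect:log}.
It has a proper morphism
$$h:\Hilb^n(X|D)\to X^{(n)}$$
to the symmetric power.
A vector bundle $E$ of rank $r$ on $X$ gives a tautological bundle $E^{[n]}$ of rank $rn$.
For $f\in\QQ[[z]]$ and a vector bundle $V$ with Chern roots $z_i$, put $f(V)=\prod_i f(z_i)$.
Thus $f(z)=z$ gives the Euler class $e(V)$.

Let $\nu:X^n\to X^{(n)}$ be the quotient map.
A set partition $\pi$ of $\{1,\ldots,n\}$ with $k$ blocks determines a diagonal $\Delta_\pi:X^k\to X^n$.
Let $\Gamma=SL_4\times GL_r$ and
$$\Lambda=A^*(B\Gamma)=\QQ[c_2,c_3,c_4,e_1,\ldots,e_r],$$
and let $\widehat\Lambda$ be its completion by degree.
If $V$ is a bundle of rank four with a volume form and $g\in\widehat\Lambda$, then $g(V,E)$ is obtained by substituting $c_i(V)$ for $c_i$ and $c_i(E)$ for $e_i$.

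\subsection{Main results}
All classes below are $\TT$-equivariant, and integrals over nonproper spaces are defined by localization.

\begin{theo}\label{thm:main}
Let $(X,D)$ be a logarithmic Calabi--Yau fourfold.
Then every $\Hilb^n(X|D)$ has a canonical orientation.
If $X^\TT$ is proper and $L$ is an equivariant line bundle, then with these orientations
$$1+\sum_{n\geq 1}q^n\int_{[\Hilb^n(X|D)]^\vir}e(L^{[n]})=M(q)^{\int_X c_1(L)\,c_3(\Tlog)}.$$
\end{theo}

\begin{rem}
Liu assumes that all $\Hilb^n(X|D)^\TT$ are proper, which implies that $X^\TT$ is proper since $h$ is proper and surjective.
His integrand is $e((L^{[n]})^\vee\otimes e^m)$, where $e^m$ is the character of an extra $\CC^*$ acting trivially on $X$.
Applying the theorem to $L\otimes e^{-m}$ and replacing $q$ by $-q$ gives the series $M(-q)^{\int_X c_1(L\otimes e^{-m})c_3(\Tlog)}$.
This is \cite[Conjecture~1.12]{Liu1}.
\end{rem}

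Theorem \ref{thm:main} is obtained by integrating the following identity of cycles.

\begin{theo}\label{thm:cycle}
Fix $r$ and $f\in\QQ[[z]]$.
There are universal series $g_1,g_2,\ldots\in\widehat\Lambda$ such that, for every logarithmic Calabi--Yau fourfold $(X,D)$ and every equivariant bundle $E$ of rank $r$,
$$h_*\Bigl(f(E^{[n]})\cap[\Hilb^n(X|D)]^\vir\Bigr)
=\frac1{n!}\sum_\pi \nu_*\Delta_{\pi*}\Bigl(\mathop{\boxtimes}_{b\in\pi}g_{|b|}(\Tlog,E)\Bigr)$$
in $A^\TT_*(X^{(n)})$.
The sum runs over the set partitions of $\{1,\ldots,n\}$.
For $r=1$ and $f(z)=z$,
\begin{equation}\label{eq:gn}
g_n=(n-1)!\,\sigma_2(n)\,e_1c_3,\qquad\text{where }\sigma_2(n)=\sum_{d|n}d^2.
\end{equation}
\end{theo}

\subsection{Outline of the paper}
Finite subschemes stay away from the singular and boundary loci of an expansion.
So $\Hilb^n(X|D)$ is open in the relative Hilbert scheme of a smooth, nonproper family of Calabi--Yau fourfolds, and we will prove a formula for all such families.
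Section \ref{sect:classes} concerns cycles on fiber powers which are compatible with base change and \'etale maps.
We show that they are determined by their equivariant values on disjoint unions of copies of $\CC^4$.
Section \ref{sect:virtual} constructs the virtual classes and orientations in families.
The main theorems are proved in Section \ref{sect:univ}, and Section \ref{sect:formulas} records some special cases.

Expansions over set partitions were used for Hilbert schemes by J.~Li \cite{Li} and Rennemo \cite{Ren}, and in $K$-theory by Okounkov \cite{Ok} and Kool and Rennemo \cite{KR}.
The statement in Section \ref{sect:classes} is modeled on Voisin's conjecture on universally defined cycles \cite{Voi}, and testing such cycles on universal zero loci is an idea from her work.
Detecting a class on strata whose normal Euler classes are not zero divisors goes back to Atiyah and Bott \cite{AB}, and also underlies Rim\'anyi's method of restriction equations \cite{Rim}.

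\section{Universal classes on fiber powers}\label{sect:classes}
\subsection{Constructions}

\begin{defn}
Let $S$ be a smooth quasi-projective variety.
A \textit{family} over $S$ is a smooth quasi-projective morphism $\cX\to S$ of relative dimension four, together with a nowhere vanishing section $\Omega$ of $\omega_{\cX/S}$ and a vector bundle $E$ of rank $r$ on $\cX$.
The fibers need not be proper or connected.
We write $T=T_{\cX/S}$, and $\cX^n$ and $\cX^{(n)}$ for the fiber power and the symmetric power over $S$.
\end{defn}

An \textit{\'etale map of families} is an \'etale $S$-morphism $\varphi:\cX'\to\cX$ with $\Omega'=\varphi^*\Omega$ and $E'\cong\varphi^*E$.
The tuples $(x_1,\ldots,x_n)$ such that $\varphi$ is injective on $\{x_1,\ldots,x_n\}$ form an open subset of $(\cX')^n$, which we call the \textit{injective locus}.

\begin{defn}
An \textit{$n$-point class} $\alpha$ of degree $j$ assigns a class $\alpha(\cX)\in A^j(\cX^n)$ to every family, subject to two conditions.
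\begin{enumerate}
\item[(P1)] For every morphism $S'\to S$, the class $\alpha(\cX\times_SS')$ is the pullback of $\alpha(\cX)$.
\item[(P2)] For every \'etale map of families $\cX'\to\cX$, the class $\alpha(\cX')$ agrees with the pullback of $\alpha(\cX)$ on the injective locus.
\end{enumerate}
\end{defn}

A tuple $x=(x_1,\ldots,x_n)$ of sections of $\cX\to S$ has \textit{type} $\pi$ if $x_i=x_{i'}$ when $i$ and $i'$ lie in the same block of $\pi$, and $x_i$, $x_{i'}$ are disjoint otherwise.
In this case $x_b$ denotes the section belonging to the block $b$.

\begin{lemm}\label{lem:linear}
Let $\alpha$ be an $n$-point class and let $\pi$ have $k$ blocks.
There is a unique $\alpha|_\pi\in\Lambda^{\otimes k}$ such that
$$x^*\alpha(\cX)=\alpha|_\pi\bigl((x_b^*T,x_b^*E)_{b\in\pi}\bigr)\in A^*(S)$$
for every family and every tuple $x$ of type $\pi$.
\end{lemm}

\begin{proof}
Let $\cX'\to S\times\Aff^1$ be the deformation of $\cX$ to the normal bundle of $\coprod_b x_b(S)$, and let $t$ be the coordinate on $\Aff^1$.
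This morphism is smooth and quasi-projective.
If $y_1,\ldots,y_4$ are fiber coordinates on $\cX$ vanishing along $x_b$, then $z_i=y_i/t$ are fiber coordinates on $\cX'$.
Hence $t^{-4}\Omega$ extends to a nowhere vanishing relative form, and with the pullback of $E$ we obtain a family.
The sections extend as the loci $z=0$.

A class on $S\times\Aff^1$ has the same restriction to $t=1$ and $t=0$.
By (P1) we may therefore replace $\cX$ by the fiber over $t=0$.
This fiber is $\coprod_b\Tot(x_b^*T)$, with the translation invariant forms $x_b^*\Omega$, the pullbacks of the bundles $x_b^*E$, and the zero sections.
Such a family is associated with any principal $\Gamma^k$-bundle on $S$, compatibly with pullback.
So $x^*\alpha$ is a characteristic class of principal $\Gamma^k$-bundles on smooth quasi-projective varieties.
By \cite[Theorem~1.3]{Tot}, these characteristic classes are exactly the elements of $A^*(B\Gamma^k)=\Lambda^{\otimes k}$.
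\end{proof}

The proof identifies $\alpha|_\pi$ with an equivariant class.
Namely, let $\Gamma^k$ act on a disjoint union of $k$ copies of $\CC^4$, and define the equivariant value of $\alpha$ by the Borel construction.
Then $\alpha|_\pi$ is its restriction to the component $\prod_{b\in\pi}(\CC^4)^b$ of the $n$-th power.

\begin{eg}\label{eg:diagonal}
For a partition $\pi'$ and homogeneous $g_{b'}\in\Lambda$, the formula $\beta=\Delta_{\pi'*}(\boxtimes_{b'\in\pi'}g_{b'}(T,E))$ defines an $n$-point class.
We have $\beta|_\pi=0$ unless $\pi'$ refines $\pi$.
If it does, the self-intersection formula gives
$$\beta|_\pi=\bigotimes_{b\in\pi}\ \prod_{b'\subset b}c_4^{|b'|-1}g_{b'}.$$
\end{eg}

Write $\Delta:\cX\to\cX^n$ for the small diagonal.

\begin{theo}\label{thm:detect}
Let $\alpha$ be an $n$-point class such that $\alpha|_\pi=0$ for all $\pi$ with at least two blocks.
Then there is a unique $g\in\Lambda$ with $\alpha(\cX)=\Delta_*g(T,E)$ for every family $\cX$.
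\end{theo}

\subsection{Proof of Theorem \ref{thm:detect}}
We first construct families whose Chow rings can be computed in low degree.
Fix integers $N>\max(4,r)$ and $a\geq0$.
Consider the smooth affine variety of linear maps
$$\CC^4\to\CC^N\to\CC^4,\qquad \CC^r\to\CC^N\to\CC^r$$
for which both composites are the identity.
The group $\Gamma$ acts freely on it, and the quotient $G_0$ is smooth and affine.
It carries a bundle $\cT$ of rank four with a volume form, and a bundle $\cE$ of rank $r$.
A morphism to $G_0$ is the same as a pair of such bundles, each with a split embedding in $\cO^N$.
Forgetting the two injections makes $G_0$ an affine bundle over the usual approximation to $B\Gamma$ by pairs of surjections.
Hence $A^*(G_0^k)=\Lambda^{\otimes k}$ in degrees at most $N-\max(4,r)$.

Let $G=\Tot(\cT)\times\Aff^a$, and let $\cN$ be the pullback to $G$ of the tangent bundle of $G_0\times\Aff^a$.
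The differential of the projection gives an exact sequence
\begin{equation}\label{eq:theta}
0\to\cT\to T_G\xrightarrow{\ \theta\ }\cN\to0.
\end{equation}
In particular $\omega_G\otimes\det\cN$ is trivialized.
Let $W\subset H^0(G,\cN\oplus\cO)$ be a finite-dimensional subspace which surjects onto the $1$-jets of $\cN\oplus\cO$ at any $n$ distinct points.
Since $G$ is affine, every finite-dimensional subspace is contained in such a $W$.
Put
$$\cU=\{(u,v,y)\in W\times G \mid u(y)=0,\ du_y\text{ is surjective},\ v(y)\neq0\}.$$
Then $\cU\to W$ is smooth of relative dimension four.
By adjunction, the trivialization of $\omega_G\otimes\det\cN$ gives a relative volume form $\Omega_u$.
We equip $\cU$ with the form $v\,\Omega_u$ and the bundle $\cE$, and call it a \textit{test family of level $N$}.

\begin{lemm}\label{lem:chow}
Let $\cU$ be a test family of level $N\geq j+r+4$.
For $k\leq n$, let $\cU^k_\circ\subset\cU^k$ be the locus of distinct points.
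Evaluation on $(T,E)$ at the $k$ points gives a ring homomorphism $\Lambda^{\otimes k}\to A^*(\cU^k_\circ)$ which is bijective in degrees at most $j$.
\end{lemm}

\begin{proof}
In the total space of $\Hom(T_G,\cN)\oplus\cO$ over $G$, let $J$ be the open set of pairs consisting of a surjection and a nonzero scalar.
Since $J^k$ is open in a vector bundle over $G^k$, the pullback $A^*(G^k)\to A^*(J^k)$ is surjective.
The pair $(\theta,1)$ is a section of $J\to G$, so this pullback is bijective, and restriction to the section is its inverse.
By \eqref{eq:theta}, the kernel of the universal surjection on $J$ restricts to $\cT$.
Thus the Chern classes of the kernels and of $\cE$ identify $A^*(J^k)$ with $\Lambda^{\otimes k}$ in degrees at most $j$.

Let $J^k_\circ\subset J^k$ be the part lying over distinct points of $G$.
Its complement has codimension at least $\dim G>j$, so it has the same Chow groups in these degrees.
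By the choice of $W$, the map
$$\cU^k_\circ\to J^k_\circ,\qquad (u,v,y_1,\ldots,y_k)\mapsto\bigl(y_i,du_{y_i},v(y_i)\bigr)_{i}$$
is a torsor under a vector bundle, and so induces an isomorphism of Chow rings.
The $i$-th kernel pulls back to $T$ at the $i$-th point.
\end{proof}

\begin{lemm}\label{lem:embed}
Let $\cX\to S$ be a family with $\cX$ and $S$ affine.
For every large $N$ there are a test family $\cU\to W$ of level $N$ and a morphism $S\to W$ such that $\cX$ is an open subfamily of $\cU\times_WS$.
\end{lemm}

\begin{proof}
For large $N$, both $T$ and $E$ are direct summands of $\cO_\cX^N$.
This gives $\cX\to G_0$.
Together with the zero section of $\cT$ and a closed embedding $\cX\subset\Aff^a$, it defines a closed embedding $\iota:\cX\to S\times G$ over $S$.
Let $N_\iota$ be the normal bundle.
Exact sequences of bundles on $\cX$ split, so
$$T\oplus N_\iota\cong\iota^*T_G\cong T\oplus\iota^*\cN.$$
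Adding a complement of $T$ in $\cO^N$, we find $N_\iota\oplus\cO^N\cong\iota^*\cN\oplus\cO^N$.
Replace $a$ by $a+N$, with the new coordinates vanishing on $\cX$.
Then $N_\iota\cong\iota^*\cN$.

Let $I$ be the ideal of $\cX$ in $S\times G$.
The last isomorphism is a section of $I/I^2\otimes\cN$.
As $S\times G$ is affine, it lifts to a section $u$ of $I\otimes\cN$.
By Nakayama's lemma the zero scheme of $u$ coincides with $\cX$ near $\cX$, and the fiberwise differential of $u$ is surjective along $\cX$.
Write $\Omega=v\,\Omega_u$ with $v$ a unit on $\cX$, and extend $v$ to a function on $S\times G$.
The pair $(u,v)$ lies in $\cO(S)\otimes W$ for some $W$ as above, and it defines the required morphism $S\to W$.
\end{proof}

We will use Jouanolou's lemma \cite{Jou}: every quasi-projective variety is the base of a torsor under a vector bundle whose total space is affine.

\begin{lemm}\label{lem:affine}
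Let $x_1,\ldots,x_n$ be sections of a family $\cX$ over an affine base $S$.
There is an \'etale map of families $\cX'\to\cX$, with $\cX'$ affine, such that $(x_1,\ldots,x_n)$ lifts to a section of the injective locus.
\end{lemm}

\begin{proof}
The union $Z$ of the sections is closed in $\cX$ and finite over $S$, hence affine.
Let $p:Y\to\cX$ be a torsor under a vector bundle $V$ with $Y$ affine.
It has a section $s$ over $Z$.
The formula $y\mapsto y-s(p(y))$ defines a section of $p^*V$ on $p^{-1}(Z)$.
Extend it to $Y$, and let $Y'$ be the zero scheme of the extension.
Along $s(Z)$ the derivative of the extension in the fiber direction is the identity, so $Y'\to\cX$ is \'etale there.
Choose a function on the affine scheme $Y'$ which equals $1$ on $s(Z)$ and vanishes where $Y'\to\cX$ is not \'etale.
Let $\cX'$ be its nonvanishing locus, and lift $x_i$ to $s\circ x_i$.
The map $\cX'\to\cX$ is injective on $s(Z)$, as required.
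\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:detect}]
Let $j$ be the degree of $\alpha$.

\textbf{Step 1}. Let $\cU$ be a test family of level $N\geq j+r+4$.
The variety $\cU^n$ is stratified by the smooth subvarieties $\Delta_\pi(\cU^k_\circ)$, where $k$ is the number of blocks of $\pi$.
List the partitions in order of decreasing $k$, and let $O_i$ be the union of the first $i$ strata.
Then $O_i$ is open and the $i$-th stratum is closed in it.

Suppose that $\alpha(\cU)$ vanishes on $O_{i-1}$, which is true for $i=1$.
By the localization sequence, its restriction to $O_i$ is the pushforward of a class $\eta$ on the $i$-th stratum.
Let $\pi$ be the corresponding partition, and regard $\eta$ as an element of $\Lambda^{\otimes k}$ by Lemma \ref{lem:chow}.
Over the stratum, $\cU$ has a tautological tuple of sections of type $\pi$.
So Lemmas \ref{lem:linear} and \ref{lem:chow} and the self-intersection formula give
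$$\alpha|_\pi=\eta\cdot\bigotimes_{b\in\pi}c_4^{|b|-1}\quad\text{in }\Lambda^{\otimes k}.$$
The ring $\Lambda^{\otimes k}$ is a domain.
If $k\geq2$, it follows that $\eta=0$, and so $\alpha(\cU)$ vanishes on $O_i$.
At the last stratum we obtain $\alpha(\cU)=\Delta_*g(T,E)$, where $c_4^{n-1}g=\alpha|_\pi$ for the partition $\pi$ with one block.
This equation shows that $g$ is unique and independent of $\cU$.

\textbf{Step 2}. The $n$-point class $\delta=\alpha-\Delta_*g(T,E)$ vanishes on all test families of large level.
By Lemma \ref{lem:embed}, (P1) and (P2), it vanishes on every family with affine base and affine total space.

\textbf{Step 3}. Let $\cX\to S$ be any family, and let $S'\to\cX^n$ be a torsor under a vector bundle with $S'$ affine.
The family $\cX\times_SS'$ has a tautological tuple $x$ of $n$ sections.
By (P1), the class $x^*\delta(\cX\times_SS')$ is the pullback of $\delta(\cX)$ to $S'$.
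It vanishes by Lemma \ref{lem:affine}, (P2) and Step 2.
Since $A^*(\cX^n)\to A^*(S')$ is an isomorphism, $\delta(\cX)=0$.
\end{proof}

\section{Virtual classes in families}\label{sect:virtual}
\subsection{Obstruction theory}
We recall the construction of Oh--Thomas \cite{OT}, in the relative form given by Park \cite{Park1,Park2}.
Let $\varpi:H\to B$ be a morphism from a separated Deligne--Mumford stack to an algebraic stack, both of finite type.
A \textit{symmetric obstruction theory} is an obstruction theory $\phi:\EE\to\LL_{H/B}$, with $\EE$ perfect of amplitude $[-2,0]$, together with a symmetric isomorphism $\EE^\vee[2]\to\EE$.
It is \textit{isotropic} if the induced quadratic function vanishes on the intrinsic normal cone.

Suppose $\EE$ has even rank $2n$.
Locally it is represented by a self-dual complex $[A\to V\to A^\vee]$ with $V$ a nonzero orthogonal bundle of even rank.
The two families of maximal isotropic subspaces of $V$ define an \'etale double cover of $H$, and an \textit{orientation} is a section of this cover.
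Orientations of two complexes give an orientation of their orthogonal sum, by adding maximal isotropic subspaces.

An oriented isotropic symmetric obstruction theory defines a homomorphism
$$\sqrt{\varpi^!}:A_*(B)\to A_{*+n}(H).$$
Under base change it commutes with proper pushforward, smooth pullback and Gysin pullback.
It is also compatible with \'etale pullback on $H$, since both the normal cone and the localized square root Euler class are.
We put $[H]^\vir=\sqrt{\varpi^!}[B]$.

Now let $\cX\to S$ be a family and let $H=\Hilb^n(\cX/S)$.
Let $p:\cX\times_SH\to H$ be the projection, $\cZ$ the universal subscheme, and $\cI$ its ideal sheaf.
The tautological bundle is $E^{[n]}=p_*(E\otimes\cO_\cZ)$.
The trace-free part $\cK=R\mathcal{H}om(\cI,\cI)_0$ is a self-dual perfect complex supported on $\cZ$, and $\cZ$ is finite over $H$.
Hence
$$\EE=Rp_*(\cK\otimes\omega_{\cX/S})[3]$$
is perfect and commutes with base change.
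Grothendieck duality for complexes with proper support gives $\EE^\vee[2]=Rp_*\cK[3]$, and turns the Atiyah class of $\cI$ into a morphism $\phi:\EE\to\LL_{H/S}$.
Multiplication by $\Omega$ is a symmetric isomorphism $\EE^\vee[2]\to\EE$.

These data depend only on an \'etale neighborhood of $\cZ$.
More precisely, let $\cX'\to\cX$ be an \'etale map of families.
The subschemes on whose support it is injective form an open set $H'\subset\Hilb^n(\cX'/S)$.
The map $H'\to H$ is \'etale, and $\EE$, $\phi$ and the symmetric form pull back to those of $\cX'$.
For the same reason, the complex of a disjoint union of subschemes is the orthogonal sum of the complexes of its parts.

For $\Aff^4$ with the form $dy=dy_1\wedge\cdots\wedge dy_4$, this is the usual symmetric obstruction theory of rank $2n$.
It is known to be isotropic and orientable \cite{HT,OT,CZZ,KR}.
A \textit{chart} at a closed point $z=[Z]$ of $H$ is an \'etale $S$-morphism $\varphi$ from a neighborhood of $Z$ in $\cX$ to $\Aff^4\times S$ which is injective on the support of $Z$.
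Charts exist because $Z$ lies in an affine open set.
They need not preserve the volume forms.

\begin{lemm}
For every family, $\phi$ is an isotropic symmetric obstruction theory of rank $2n$.
\end{lemm}

\begin{proof}
Fix a closed point $z=[Z]$.
A chart $\varphi$ identifies $(H,\EE,\phi)$, \'etale locally at $z$, with the corresponding data on $\Hilb^n(\Aff^4)\times S$.
So $\phi$ is an obstruction theory of the stated rank and amplitude, and it is isotropic near $z$ for the form $\varphi^*dy$.
It remains to prove isotropy for $\Omega$.

Near $z$, embed $H$ in a smooth $S$-scheme, with ideal $\fa$.
Any relative $4$-form $\Omega'$ defined near $Z$ gives a map $\EE^\vee[2]\to\EE$, or equivalently $\cO_H\to\EE\otimes\EE[-2]$.
Composing with $\EE\to\LL_{H/S}\to(\fa/\fa^2)[1]$ in both factors gives an element $Q(\Omega')\in(\fa^2/\fa^3)_z$.
This is the quadratic function on the normal cone, so we must show $Q(\Omega)=0$.

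Work over $\cO_{H,z}$.
A power of $\cI$ annihilates the endomorphism module of $\cK$.
Hence the map $w\mapsto Q(w\Omega)$ factors through an $\cO_{H,z}$-linear map on a finite $\cO_{H,z}$-algebra, whose maximal ideals are the points of $Z$.
Given $l$, there is therefore an $l'$ such that $Q(w\Omega)\in\fm_z^l(\fa^2/\fa^3)_z$ whenever $w$ vanishes to order $l'$ at each point of $Z$.

There is a chart with $\varphi^*dy=(1-w)\Omega$ for such a $w$.
Indeed, start with any chart and write $\Omega=v\,dy$.
In the completed local ring at each point of $Z$, replace $y_1$ by the primitive $\int v\,dy_1$ having the same value at that point.
Then approximate these finitely many power series by one regular function.
For the resulting chart,
$$Q(\Omega)=Q(\varphi^*dy)+Q(w\Omega)=Q(w\Omega)\in\fm_z^l(\fa^2/\fa^3)_z.$$
Since $l$ is arbitrary, Krull's intersection theorem gives $Q(\Omega)=0$.
\end{proof}

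\subsection{Orientations}
Punctual Hilbert schemes are connected \cite{Fog}, so the Hilbert--Chow morphism has connected fibers.
In particular $\Hilb^n(\Aff^4)$ is connected and has exactly two orientations.
For $n=1$ let $o_1$ be the one used in \cite{CZZ}.
For $n>1$ let $o_n$ be the one which equals the sum of $n$ copies of $o_1$ on the connected locus of reduced subschemes.
Then
\begin{equation}\label{eq:additive}
o_{a+b}(Z_1\sqcup Z_2)=o_a(Z_1)\oplus o_b(Z_2),
\end{equation}
because this holds for reduced subschemes and the locus of disjoint pairs in $\Hilb^a(\Aff^4)\times\Hilb^b(\Aff^4)$ is connected.

\begin{prop}\label{prop:orient}
For every family, $\Hilb^n(\cX/S)$ has a canonical orientation.
These orientations are compatible with base change and with \'etale maps of families, are additive for disjoint unions of subschemes, and equal $o_n$ for $\Aff^4$.
\end{prop}

\begin{proof}
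Let $z=[Z]$ be a closed point.
Call a chart $\varphi$ at $z$ \textit{admissible} if $\Omega=v\,\varphi^*dy$ with $\operatorname{Re}v>0$ at each point of $Z$.
The forms $(1-t+tv)\varphi^*dy$ for $0\leq t\leq1$ are then nonzero at the points of $Z$.
For $t=0$ we have the orientation $o_n(\varphi(Z))$.
Transporting it along this path gives an orientation $o(z,\varphi)$ at $z$ for the form $\Omega$.
The double cover of orientations commutes with base change, so $o(z,\varphi)$ varies continuously, in the complex topology, when $z$ and $\varphi$ vary in algebraic families.

We claim that $o(z,\varphi)$ does not depend on $\varphi$.
Two admissible charts lie in a finite-dimensional space of quadruples of functions which surjects onto the $1$-jets at the $k$ points of $Z$.
Using bases of volume one for the tangent spaces, the admissible elements of this space form the preimage of
$$\{k\text{ distinct points of }\CC^4\}\times\{A\in GL_4\mid\operatorname{Re}\det A>0\}^k$$
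under a linear surjection.
This set is nonempty and connected, which proves the claim.

An admissible chart at $z$ is also admissible at nearby points.
Hence $z\mapsto o(z,\varphi)$ is a continuous section of the double cover.
Its image is a union of connected components, so the section is algebraic.
Admissible charts pull back to admissible charts under base change and under \'etale maps injective on the support, which gives the two compatibilities.
Additivity follows from \eqref{eq:additive} by using one chart for both subschemes.
For $\Aff^4$ we may use the identity chart.
\end{proof}

From now on all virtual classes are taken with these orientations.

\section{Universal polynomials and generating series}\label{sect:univ}
\subsection{Hilbert schemes of families}
Fix $f\in\QQ[[z]]$.
For a family $\cX$, let $\rho:\Hilb^n(\cX/S)\to\cX^{(n)}$ be the Hilbert--Chow morphism, which is proper.
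Pushforward by $\nu:\cX^n\to\cX^{(n)}$ identifies $A_*(\cX^n)^{\fS_n}$ with $A_*(\cX^{(n)})$.
Define $\alpha_n(\cX)\in A^*(\cX^n)$ to be the unique invariant class with
\begin{equation}\label{eq:alpha}
\nu_*\alpha_n(\cX)=n!\,\rho_*\Bigl(f(E^{[n]})\cap[\Hilb^n(\cX/S)]^\vir\Bigr).
\end{equation}

\begin{lemm}\label{lem:npoint}
Each homogeneous part of $\alpha_n$ is an $n$-point class.
\end{lemm}

\begin{proof}
A morphism $S'\to S$ of smooth varieties is a regular embedding followed by a smooth map.
The Hilbert scheme, the symmetric power and the oriented obstruction theory commute with this base change.
The associated refined pullback commutes with $\sqrt{\varpi^!}$, with Chern classes, and with $\rho_*$ and $\nu_*$.
On $\cX^n$, which is smooth over $S$, it is the ordinary pullback.
This gives (P1).

For an \'etale map of families, the image of the injective locus in $(\cX')^{(n)}$ is \'etale over $\cX^{(n)}$.
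Over this image, the maps $\rho$ and $\nu$ for $\cX'$ are the base changes of those for $\cX$.
The virtual class and the tautological bundle pull back, and (P2) follows.
\end{proof}

Let $\TT_0$ be the diagonal torus of $\Gamma$.
It acts on $\CC^4$ through $SL_4$, and on the fibers of the trivial bundle $E$ of rank $r$ through $GL_r$.
Put $Z_0=1$ and
$$Z_n=\int_{[\Hilb^n(\CC^4)]^\vir}f(E^{[n]}).$$
We regard $\widehat\Lambda$ as a subring of the completion of $A^*(B\TT_0)$, so that $c_4$ is the Euler class of $\CC^4$.

\begin{lemm}\label{lem:product}
For every partition $\pi$ we have $\displaystyle\alpha_n|_\pi=\bigotimes_{b\in\pi}|b|!\,c_4^{|b|}Z_{|b|}$.
\end{lemm}

\begin{proof}
Let $n_1,\ldots,n_k$ be the sizes of the blocks, and let $\TT_0^k$ act on the disjoint union $Y$ of $k$ copies of $\CC^4$.
The component $\prod_i(\CC^4)^{(n_i)}$ of $Y^{(n)}$ has preimage $\prod_i\Hilb^{n_i}(\CC^4)$ under $\rho$.
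Its preimage under $\nu$ consists of $n!/\prod_in_i!$ affine spaces, permuted transitively by $\fS_n$.
Integrating \eqref{eq:alpha} over this component gives
$$\frac{n!}{\prod_i n_i!}\cdot\frac{\alpha_n|_\pi}{\bigotimes_i c_4^{n_i}}
=n!\int_{[\prod_i\Hilb^{n_i}(\CC^4)]^\vir}f(E^{[n]}).$$

The $\TT_0$-fixed points of $\Hilb^{n_i}(\CC^4)$ are isolated and reduced \cite[\S3]{CK}.
By the localization formula \cite[Theorem~7.1]{OT}, the last integral is the sum over the fixed ideals $I$ of
$$f(E^{[n]}|_I)\,\frac{\sqrt e\,(\Ext^2(I,I)_0)}{e(\Ext^1(I,I)_0)}.$$
Here $\sqrt e$ is the Euler class of an invariant maximal isotropic subspace in the family selected by the orientation.
All three vector spaces are direct sums over the components of $Y$, and the orientation is additive by Proposition \ref{prop:orient}.
So the integral is $\bigotimes_iZ_{n_i}$.
\end{proof}

\begin{theo}\label{thm:family}
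There are $g_1,g_2,\ldots\in\widehat\Lambda$ such that, for every family and every $n$,
\begin{equation}\label{eq:family}
\alpha_n(\cX)=\sum_\pi\Delta_{\pi*}\Bigl(\mathop{\boxtimes}_{b\in\pi}g_{|b|}(T,E)\Bigr).
\end{equation}
They are determined by
\begin{equation}\label{eq:exp}
\sum_{n\geq0}Z_nq^n=\exp\Bigl(\frac1{c_4}\sum_{n\geq1}g_n\frac{q^n}{n!}\Bigr).
\end{equation}
\end{theo}

\begin{proof}
Suppose that $g_1,\ldots,g_{n-1}$ have been found, so that \eqref{eq:family} holds for fewer than $n$ points.
Restrict these identities to the partition with one block.
By Lemma \ref{lem:product} and Example \ref{eg:diagonal},
\begin{equation}\label{eq:oneblock}
l!\,c_4^lZ_l=\sum_{\pi'}\prod_{b'\in\pi'}c_4^{|b'|-1}g_{|b'|}
\end{equation}
for $l<n$, where $\pi'$ runs over the partitions of $\{1,\ldots,l\}$.

Let $\beta$ be the part of the right side of \eqref{eq:family} coming from partitions with at least two blocks.
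It involves only $g_1,\ldots,g_{n-1}$.
Let $\pi$ have at least two blocks.
A refinement of $\pi$ is a choice of a partition of each block, so Example \ref{eg:diagonal} and \eqref{eq:oneblock} give
$$\beta|_\pi=\bigotimes_{b\in\pi}|b|!\,c_4^{|b|}Z_{|b|}=\alpha_n|_\pi.$$
Theorem \ref{thm:detect}, applied in each degree, shows that $\alpha_n-\beta=\Delta_*g_n(T,E)$ for some $g_n\in\widehat\Lambda$.
This completes the induction.
Now \eqref{eq:oneblock} holds for all $l$, and it is equivalent to \eqref{eq:exp}.
\end{proof}

\begin{coro}\label{cor:euler}
For $r=1$ and $f(z)=z$, the series $g_n$ are given by \eqref{eq:gn}.
\end{coro}

\begin{proof}
By \cite[Theorem~1.13]{CZZ} (see also \cite{KR}), there are orientations of the schemes $\Hilb^n(\CC^4)$ for which the integrals $Z_n'$ of $e(L^{[n]})$ satisfy
$$\sum_{n\geq0}Z_n'q^n=M(q)^{e_1c_3/c_4},\qquad e_1=c_1(L).$$
There $L$ is any character of the torus of $SL_4$.
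Since the coefficients on both sides are polynomial in $e_1$, the identity also holds when $e_1$ is an independent variable.

Each of these orientations is $o_n$ or its opposite.
So $Z_n'=\epsilon_nZ_n$ with $\epsilon_n=\pm1$, and $\epsilon_1=1$ by the choice of $o_1$.
In particular $g_1=e_1c_3$.
By \eqref{eq:exp} and the displayed formula, both $n!\,c_4^nZ_n$ and $n!\,c_4^nZ_n'$ are congruent to $(e_1c_3)^n$ modulo $c_4$.
This is nonzero in $\Lambda/(c_4)$, so $\epsilon_n=1$.
The corollary now follows from \eqref{eq:exp} and $\log M(q)=\sum_n\sigma_2(n)q^n/n$.
\end{proof}

\subsection{Logarithmic Hilbert schemes}\label{sect:log}
We recall what we need from \cite{MR} and \cite{Liu1}.
Fix a logarithmic Calabi--Yau fourfold $(X,D)$ and an integer $n$.
A cone structure on the space of $n$-point configurations in the tropicalization of $(X,D)$ gives a stack of expansions $B$.
Let $\cX\to B$ be the universal expansion, with the singular and boundary loci of its fibers removed, and let $c:\cX\to X$ be the contraction.
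The torus $\TT$ acts on $\cX$ over $B$.
\begin{enumerate}
\item[(E1)] The stack $B$ has a dense open point, over which $c$ is the inclusion of $X\setminus D$. The morphism $\cX\to B$ is smooth of relative dimension four.
\item[(E2)] We have $T_{\cX/B}=c^*\Tlog$, because $\cX\to X\times B$ is logarithmically \'etale and $\cX\to B$ is strict. In particular $c^*\Omega$ is a relative volume form.
\item[(E3)] Stability, which asks that a subscheme meet every bubble, is an open condition on its underlying cycle. The stable subschemes form a Deligne--Mumford stack $\Hilb^n(X|D)\subset\Hilb^n(\cX/B)$, and $c$ induces a proper surjection $h:\Hilb^n(X|D)\to X^{(n)}$.
\end{enumerate}
The virtual class of \cite{CZZ,Liu1} is $\sqrt{\varpi^!}[B]$ for the morphism $\varpi:\Hilb^n(X|D)\to B$, with the symmetric obstruction theory of Section \ref{sect:virtual} and a choice of orientation.
The bundle $E^{[n]}$ is the tautological bundle of $c^*E$.

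The orientations of Proposition \ref{prop:orient} are defined pointwise from charts, and are compatible with base change and isomorphisms.
So they descend from a smooth atlas of $B$ to a $\TT$-equivariant orientation of $\Hilb^n(X|D)$.
This is the canonical orientation in Theorem \ref{thm:main}.

Let $\Sigma\subset\cX^{(n)}$ be the open substack of stable cycles, and let $P\subset\cX^n$ be its preimage.
The map $\Hilb^n(X|D)\to\Sigma$ is proper and surjective, and $P\to\Sigma$ is finite.
By (E3), $P$ is therefore a Deligne--Mumford stack, and the contraction $\kappa:P\to X^n$ is proper.

Refining the cone structure replaces $B$ by a proper birational modification, and the other spaces by their pullbacks.
Since $\sqrt{\varpi^!}$ commutes with proper pushforward, this does not change the left side of Theorem \ref{thm:cycle}.
We may thus assume that $B$ is smooth and that $\cX\times_BP\to P$ is quasi-projective.
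For the latter, refine until, on each cone, the coordinates of the $n$ tropical points along each component of $D$ are totally ordered.
The expansion is then open in the projective $\TT$-equivariant modification of $X\times P$ obtained by cutting along the coordinate hyperplanes through these points.

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
Assume first that $\TT$ is trivial.
Equation \eqref{eq:alpha}, read on $\Sigma$, defines an invariant class $\alpha_n(P)$ on the smooth stack $P$.
Choose a proper, surjective, generically finite morphism $u:S\to P$ with $S$ smooth and quasi-projective.
Then $\cX\times_BS$ is a family, and $u$ gives it a tuple $x$ of $n$ sections.
The map $S\to B$ is the local complete intersection morphism $u$ followed by a smooth morphism.
So the proof of (P1) in Lemma \ref{lem:npoint} gives
$$u^*\alpha_n(P)=x^*\alpha_n(\cX\times_BS).$$
The diagonal classes satisfy the same relation.
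As $u^*$ is injective, Theorem \ref{thm:family} and (E2) imply
$$\alpha_n(P)=\sum_\pi\Delta_{\pi*}\Bigl(\mathop{\boxtimes}_{b\in\pi}c^*g_{|b|}(\Tlog,E)\cap[P_\pi]\Bigr),\qquad P_\pi=\Delta_\pi^{-1}(P).$$

Let $\pi$ have $k$ blocks.
The stack $P_\pi$ is closed in $P$, so it is proper over $X^k$.
It is also open in $\cX^k$, hence smooth over $B$.
By (E1), its fiber $(X\setminus D)^k$ over the open point of $B$ is dense.
Thus $P_\pi\to X^k$ is proper and birational, and the projection formula gives
$$\kappa_*\alpha_n(P)=\sum_\pi\Delta_{\pi*}\Bigl(\mathop{\boxtimes}_{b\in\pi}g_{|b|}(\Tlog,E)\Bigr).$$
By \eqref{eq:alpha}, the pushforward of this class to $X^{(n)}$ is $n!$ times the left side of the theorem.

For general $\TT$, let $U$ be an open subset of a representation on which $\TT$ acts freely, with $U/\TT$ a product of projective spaces.
The same argument applies to $(\cX\times U)/\TT\to B\times(U/\TT)$.
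Letting the codimension of the complement of $U$ grow gives the equivariant identity.
Formula \eqref{eq:gn} is Corollary \ref{cor:euler}.
\end{proof}

\begin{coro}\label{cor:series}
If $X^\TT$ is proper, then
$$1+\sum_{n\geq1}q^n\int_{[\Hilb^n(X|D)]^\vir}f(E^{[n]})
=\exp\Bigl(\sum_{n\geq1}\frac{q^n}{n!}\int_Xg_n(\Tlog,E)\Bigr).$$
\end{coro}

\begin{proof}
A cycle fixed by the connected group $\TT$ is supported on $X^\TT$.
So the fixed loci of $X^{(n)}$ and $\Hilb^n(X|D)$ are proper.
Integration by localization commutes with proper equivariant pushforward.
By Theorem \ref{thm:cycle}, the coefficient of $q^n$ on the left is
$\frac1{n!}\sum_\pi\prod_{b\in\pi}\int_Xg_{|b|}(\Tlog,E)$,
which is its coefficient on the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The orientation was constructed above.
By Corollary \ref{cor:series} and \eqref{eq:gn}, the logarithm of the generating series is
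\[
\sum_{n\geq1}\frac{\sigma_2(n)}{n}q^n\int_Xc_1(L)c_3(\Tlog)=\log M(q)\cdot\int_Xc_1(L)c_3(\Tlog).\qedhere
\]
\end{proof}

\begin{rem}
If $X$ is connected then $P$ is irreducible, and so $\Hilb^n(X|D)$ is connected.
Any other orientation, such as those constructed for total spaces in \cite{CZZ,Liu1}, therefore differs from ours by at most one sign for each $n$.
\end{rem}

\section{Formulas}\label{sect:formulas}
\subsection{Cycles on symmetric powers}
Apply Theorem \ref{thm:cycle} to $L=\cO\otimes e^m$ and take the coefficient of $m^k$.
For every logarithmic Calabi--Yau fourfold we obtain
\begin{multline*}
h_*\Bigl(c_{n-k}(\cO^{[n]})\cap[\Hilb^n(X|D)]^\vir\Bigr)\\
=\frac1{k!}\sum_{n_1+\cdots+n_k=n}\ \prod_{i=1}^k\frac{\sigma_2(n_i)}{n_i}\cdot(\nu_{n_1,\ldots,n_k})_*\bigl(c_3(\Tlog)^{\boxtimes k}\bigr),
\end{multline*}
where the $n_i$ are positive and $\nu_{n_1,\ldots,n_k}:X^k\to X^{(n)}$ sends $(x_i)$ to $\sum n_ix_i$.
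For $k=n$, the virtual class itself pushes forward to $\frac1{n!}\nu_*(c_3(\Tlog)^{\boxtimes n})$.

\subsection{Projective pairs}
Let $X=\PP^4$, and let $D$ be a simple normal crossing divisor whose components have degrees $d_1,\ldots,d_s$ with $\sum d_i=5$.
If $H$ is the hyperplane class, then $c(\Tlog)=(1+H)^5/\prod_i(1+d_iH)$.
For $L=\cO(a)$ the series of Theorem \ref{thm:main} is
$$M(q)^{a(5-\sum_i d_i^3)/3}.$$
The exponent is $-40a$ for a smooth quintic, $-10a$ for a quadric and a cubic, and $0$ for five hyperplanes.

\subsection{Affine pairs}
Let $X=\CC^4$ have tangent weights $t_1,\ldots,t_4$, and let $L$ have weight $\ell$.
\begin{itemize}
\item If $D=\{y_1=0\}$ and $\TT$ is defined by $t_2+t_3+t_4=0$, then $\Tlog$ has weights $0,t_2,t_3,t_4$. The series is $M(q)^{\ell/t_1}$.
\item If $D=\{y_1y_2=0\}$ and $\TT$ is defined by $t_3+t_4=0$, then $\Tlog$ has weights $0,0,t_3,t_4$. The series is $1$.
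\end{itemize}

\begin{thebibliography}{99}
\bibitem{AB} M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.
\bibitem{BF} K.~Behrend and B.~Fantechi, \emph{Symmetric obstruction theories and Hilbert schemes of points on threefolds}, Algebra Number Theory \textbf{2} (2008), 313--345.
\bibitem{Boj} A.~Bojko, \emph{Wall-crossing for zero-dimensional sheaves and Hilbert schemes of points on Calabi--Yau 4-folds}, arXiv:2102.01056.
\bibitem{BJ} D.~Borisov and D.~Joyce, \emph{Virtual fundamental classes for moduli spaces of sheaves on Calabi--Yau four-folds}, Geom. Topol. \textbf{21} (2017), 3231--3311.
\bibitem{CK} Y.~Cao and M.~Kool, \emph{Zero-dimensional Donaldson--Thomas invariants of Calabi--Yau 4-folds}, Adv. Math. \textbf{338} (2018), 601--648.
\bibitem{CZZ} Y.~Cao, G.~Zhao, and Z.~Zhou, \emph{A degeneration formula of Donaldson--Thomas theory on local Calabi--Yau 4-folds}, arXiv:2402.16103.
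\bibitem{Fog} J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968), 511--521.
\bibitem{Guz} J.~Guzman, \emph{Logarithmic cobordism and Donaldson--Thomas invariants}, arXiv:2510.15085.
\bibitem{HT} D.~Huybrechts and R.~P. Thomas, \emph{Deformation-obstruction theory for complexes via Atiyah and Kodaira--Spencer classes}, Math. Ann. \textbf{346} (2010), 545--569.
\bibitem{Jou} J.-P. Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, Algebraic $K$-theory I, Lecture Notes in Math., vol.~341, Springer, 1973, pp.~293--316.
\bibitem{KR} M.~Kool and J.~V. Rennemo, \emph{Proof of a magnificent conjecture}, preprint, 2025.
\bibitem{LP} M.~Levine and R.~Pandharipande, \emph{Algebraic cobordism revisited}, Invent. Math. \textbf{176} (2009), 63--130.
\bibitem{Li} J.~Li, \emph{Zero dimensional Donaldson--Thomas invariants of threefolds}, Geom. Topol. \textbf{10} (2006), 2117--2171.
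\bibitem{Liu1} X.~Liu, \emph{On logarithmic Donaldson--Thomas invariants for local Calabi--Yau 4-folds}, arXiv:2609.17720.
\bibitem{Liu2} X.~Liu, \emph{$K$-theoretic zero-dimensional Donaldson--Thomas invariants for local Calabi--Yau 4-folds}, arXiv:2612.38950.
\bibitem{MNOP} D.~Maulik, N.~Nekrasov, A.~Okounkov, and R.~Pandharipande, \emph{Gromov--Witten theory and Donaldson--Thomas theory, I}, Compos. Math. \textbf{142} (2006), 1263--1285.
\bibitem{MR} D.~Maulik and D.~Ranganathan, \emph{Logarithmic Donaldson--Thomas theory}, Forum Math. Pi \textbf{12} (2024).
\bibitem{OT} J.~Oh and R.~P. Thomas, \emph{Counting sheaves on Calabi--Yau 4-folds, I}, Duke Math. J. \textbf{172} (2023), 1333--1409.
\bibitem{Ok} A.~Okounkov, \emph{Lectures on $K$-theoretic computations in enumerative geometry}, arXiv:1512.07363.
\bibitem{Park1} H.~Park, \emph{Virtual pullbacks in Donaldson--Thomas theory of Calabi--Yau 4-folds}, arXiv:2110.03631.
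\bibitem{Park2} H.~Park, \emph{Shifted symplectic pushforwards}, preprint, 2024.
\bibitem{Ren} J.~V. Rennemo, \emph{Universal polynomials for tautological integrals on Hilbert schemes}, Geom. Topol. \textbf{21} (2017), 253--314.
\bibitem{Rim} R.~Rim\'anyi, \emph{Thom polynomials, symmetries and incidences of singularities}, Invent. Math. \textbf{143} (2001), 499--521.
\bibitem{Tot} B.~Totaro, \emph{The Chow ring of a classifying space}, Algebraic $K$-theory (Seattle, 1997), Proc. Sympos. Pure Math., vol.~67, Amer. Math. Soc., 1999, pp.~249--281.
\bibitem{Voi} C.~Voisin, \emph{Universally defined cycles I}, preprint, 2022.
\end{thebibliography}
\end{document}
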